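\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Eig}{\operatorname{Eig}}

\title{\bf\Large Gradient Estimates on Dirichlet Eigenfunctions\\ by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using only Bochner's formula and the maximum principle, we give a short proof of the two-sided gradient estimate of Arnaudon, Thalmaier and Wang for Dirichlet eigenfunctions. The upper bound is obtained in a stronger form. If a $d$-dimensional compact manifold has Ricci curvature at least $-K$ and boundary mean curvature at least $-\theta$, where $K,\theta\ge0$, then every Dirichlet eigenfunction $\phi$ with eigenvalue $\lambda$ satisfies
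\[
\frac{\lambda}{\sqrt{d\e(\lambda+K)}}\,\|\phi\|_\infty\le\|\nabla\phi\|_\infty\le\big(\sqrt{\lambda+K}+\theta\big)\|\phi\|_\infty .
\]
\end{abstract}

\section{Introduction}

Throughout, $D$ is a smooth compact Riemannian manifold of dimension $d$, with boundary $\partial D$ and inward unit normal $N$. The mean curvature of the boundary is the trace $H_{\partial D}=-\sum_i\langle\nabla_{e_i}N,e_i\rangle$, taken over an orthonormal basis $(e_i)$ of the tangent space to $\partial D$. Let $\Eig(\Delta)$ be the set of pairs $(\phi,\lambda)$ such that $\lambda>0$ and $\phi\not\equiv0$ is a real function with $\Delta\phi=-\lambda\phi$ and $\phi|_{\partial D}=0$. Such a function is smooth up to the boundary. Shi and Xu \cite{SX} showed that
\begin{equation}\label{SX}
c_1(D)\sqrt\lambda\,\|\phi\|_\infty\le\|\nabla\phi\|_\infty\le c_2(D)\sqrt\lambda\,\|\phi\|_\infty,\quad(\phi,\lambda)\in\Eig(\Delta),
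\end{equation}
with positive constants depending only on $D$.

Explicit constants are known in terms of numbers $K,\theta\ge0$ for which
\begin{equation}\label{curv}
\Ric_D\ge-K,\qquad H_{\partial D}\ge-\theta.
\end{equation}
A value of $c_2(D)$ follows from Wang's gradient estimate for the Dirichlet semigroup \cite{W04}. Arnaudon, Thalmaier and Wang \cite[Theorem 1.1]{ATW} improved it and supplied a value of $c_1(D)$. Their upper bound rests on a Bismut type martingale, It\^o's formula for the distance $\rho_{\partial D}$ to the boundary across its cut locus, and the law of a hitting time for Brownian motion with drift. Cheng, Thalmaier and Thompson \cite{CTT} extended this method to the semigroup. Both papers involve the parameter
\begin{equation}\label{a1}
\alpha_0=\tfrac12\max\big\{\theta,\sqrt{(d-1)K}\big\},
\end{equation}
and in \cite{ATW} one may use instead any $\alpha_0\in\R$ such that
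\begin{equation}\label{a2}
\tfrac12\Delta\rho_{\partial D}\le\alpha_0\quad\text{away from the focal set of }\partial D.
\end{equation}

The purpose of this note is to prove \cite[Theorem 1.1]{ATW} by differential calculus. The statement below is that theorem in full, with the smaller bound $B+2\alpha_0^+$ inserted in \eqref{up}. For $K=0$, the expression $(\lambda/(\lambda+K))^{\lambda/K}$ stands for its limit $1/\e$.

\begin{theorem}\label{main}
Assume \eqref{curv} with $K,\theta\ge0$, and let $\alpha_0$ satisfy \eqref{a1} or \eqref{a2}. For $(\phi,\lambda)\in\Eig(\Delta)$ put
\[
B=\sqrt{\lambda+K},\qquad A=2\alpha_0^++\sqrt{\frac2\pi}\,B\exp\Big(-\frac{\alpha_0^2}{2B^2}\Big).
\]
Then
\begin{equation}\label{low}
\frac{\lambda}{\sqrt{d\e(\lambda+K)}}\le\frac{\lambda}{\sqrt{d(\lambda+K)}}\Big(\frac{\lambda}{\lambda+K}\Big)^{\lambda/(2K)}\le\frac{\|\nabla\phi\|_\infty}{\|\phi\|_\infty}
\end{equation}
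and
\begin{equation}\label{up}
\frac{\|\nabla\phi\|_\infty}{\|\phi\|_\infty}\le B+2\alpha_0^+\le
\begin{cases}
\sqrt\e\,B&\text{if } B\ge2A,\\[1mm]
\sqrt\e\,\Big(A+\dfrac{B^2}{4A}\Big)&\text{if } B\le2A.
\end{cases}
\end{equation}
In particular, if $\Ric_D\ge0$ and $H_{\partial D}\ge0$, then
\begin{equation}\label{flat}
\sqrt{\frac{\lambda}{d\e}}\le\frac{\|\nabla\phi\|_\infty}{\|\phi\|_\infty}\le\sqrt\lambda\le\sqrt\lambda\,\Big(\frac{\sqrt{2\e}}{\sqrt\pi}+\frac{\sqrt{\pi\e}}{4\sqrt2}\Big).
\end{equation}
\end{theorem}

\begin{proof}
We deduce this from Theorems \ref{lower} and \ref{upper} below. The first of them, together with $(1+x)^{1/x}\le\e$ for $x>0$, gives \eqref{low}.

Next, $H_{\partial D}\ge-2\alpha_0^+$. Under \eqref{a1} this holds because $\theta\le2\alpha_0$. Under \eqref{a2} it holds because $\rho_{\partial D}$ is smooth in a collar of the boundary, with $\Delta\rho_{\partial D}=-H_{\partial D}$ on $\partial D$. So Theorem \ref{upper}, with $2\alpha_0^+$ in place of $\theta$, gives the first inequality in \eqref{up}. For the second, note that $B+2\alpha_0^+\le A+B$. If $B\ge2A$, then $A+B\le\frac32B\le\sqrt\e\,B$. In the other case, the inequality of arithmetic and geometric means yields
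\[
\sqrt\e\,\Big(A+\frac{B^2}{4A}\Big)-A=(\sqrt\e-1)A+\frac{\sqrt\e\,B^2}{4A}\ge\sqrt{\e-\sqrt\e}\;B\ge B.
\]
Taking $K=\theta=\alpha_0=0$ gives \eqref{flat}.
\end{proof}

Consequently, if $\lambda_1>0$ is the lowest Dirichlet eigenvalue, Theorems \ref{lower} and \ref{upper} give \eqref{SX} with
\[
c_1(D)=\sqrt{\frac{\lambda_1}{d\e(\lambda_1+K)}},\qquad c_2(D)=\frac{\sqrt{\lambda_1+K}+\theta}{\sqrt{\lambda_1}}.
\]

Both bounds come from one differential inequality for $|\nabla\phi|^2+a\phi^2$. This is the classical $P$-function of Payne and Stakgold \cite{PS}. For the method see Sperb \cite{Sp} and, on manifolds, Li and Yau \cite{LY} and Kr\"oger \cite{Kr}. For the lower bound (Subsection 2.1) we let $a$ depend on time and use the maximum principle for the heat equation. This is an analytic version of the argument in \cite{ATW}, and it is close to the semigroup inequalities of Bakry and Ledoux \cite{BL}.

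The main simplification is in the upper bound (Subsection 2.2). For $K=\theta=0$, the estimate $|\nabla\phi|^2+\lambda\phi^2\le\lambda\|\phi\|_\infty^2$ is well known; Xu and Xue \cite{XX} give a proof, earlier references and the case of equality. When the mean curvature is negative somewhere, the $P$-function may be largest on the boundary. We therefore maximize
\[
\sqrt{|\nabla\phi|^2+a\phi^2}+b|\phi|,\qquad a>\lambda+K,\quad b>\theta.
\]
The second term excludes a boundary maximum, and the interior argument still applies. No separate estimate of $\nabla\phi$ on $\partial D$ is needed, nor any comparison theorem for $\rho_{\partial D}$. We have not met this function, or the resulting bound for $\theta>0$, in earlier work. The separate theorem on Neumann eigenfunctions in \cite{ATW} is not treated here.

\section{Proof of Theorem \ref{main}}

Fix $(\phi,\lambda)\in\Eig(\Delta)$ and assume $\Ric_D\ge-K$ with $K\ge0$. For $a\ge0$ let
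\[
P_a=|\nabla\phi|^2+a\phi^2.
\]
Writing $|\Hess_\phi|$ for the Hilbert--Schmidt norm, we have Bochner's formula
\[
\tfrac12\Delta|\nabla\phi|^2=|\Hess_\phi|^2+\langle\nabla\Delta\phi,\nabla\phi\rangle+\Ric_D(\nabla\phi,\nabla\phi).
\]
Since $\Delta\phi=-\lambda\phi$ and $\frac12\Delta\phi^2=|\nabla\phi|^2-\lambda\phi^2$, it gives
\begin{equation}\label{B}
\tfrac12\Delta P_a\ge|\Hess_\phi|^2+(a-\lambda-K)|\nabla\phi|^2-a\lambda\phi^2.
\end{equation}

\subsection{Lower bound estimate}

\begin{theorem}\label{lower}
If $\Ric_D\ge-K$ with $K\ge0$, then
\[
\|\nabla\phi\|_\infty^2\ge\frac{\lambda^2}{d(\lambda+K)}\Big(\frac{\lambda}{\lambda+K}\Big)^{\lambda/K}\|\phi\|_\infty^2.
\]
\end{theorem}

\begin{proof}
Let $a(t)=\frac{\lambda^2}{d}\int_0^t\e^{Ks}\,\mathrm ds$, so that $a'=Ka+\lambda^2/d$, and set
\[
w(t,\cdot)=\e^{-(\lambda+K)t}P_{a(t)}.
\]
By \eqref{B} and $|\Hess_\phi|^2\ge(\Delta\phi)^2/d=\lambda^2\phi^2/d$,
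\[
\e^{(\lambda+K)t}\big(\tfrac12\Delta-\partial_t\big)w=\tfrac12\Delta P_a+(\lambda+K)P_a-a'\phi^2\ge a|\nabla\phi|^2\ge0.
\]
Hence the maximum of $w$ on $[0,T]\times D$ is attained where $t=0$ or $x\in\partial D$. This is the weak maximum principle: at any other maximum point of $w-\varepsilon t$, with $\varepsilon>0$, we would have $\Delta w\le0$ and $\partial_tw\ge\varepsilon$.

Where $t=0$ or $x\in\partial D$, the term $a\phi^2$ vanishes, so $w\le\|\nabla\phi\|_\infty^2$. Therefore
\[
\e^{-(\lambda+K)T}a(T)\,\|\phi\|_\infty^2\le\|\nabla\phi\|_\infty^2,\quad T>0.
\]
Take $T=K^{-1}\log(1+K/\lambda)$, or $T=1/\lambda$ if $K=0$. Then $a(T)=\lambda/d$ and $\e^{-(\lambda+K)T}=(\lambda/(\lambda+K))^{1+\lambda/K}$, which proves the claim.
\end{proof}

\subsection{Upper bound estimate}

\begin{theorem}\label{upper}
If \eqref{curv} holds with $K,\theta\ge0$, then
\[
\|\nabla\phi\|_\infty\le\big(\sqrt{\lambda+K}+\theta\big)\|\phi\|_\infty.
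\]
\end{theorem}

\begin{proof}
Fix $a>\lambda+K$ and $b>\theta$. Put $R=\sqrt{P_a}$ and let $x\in D$ be a maximum point of $R+b|\phi|$. The maximum is positive and $R\ge\sqrt a\,|\phi|$, so $R(x)>0$. Thus $R$ is smooth near $x$, with
\begin{equation}\label{grad}
R\,\nabla R=\nabla_{\nabla\phi}\nabla\phi+a\phi\nabla\phi.
\end{equation}
Changing the sign of $\phi$ if necessary, we arrange that $\phi(x)\ge0$ and, in case $x\in\partial D$, that $N\phi(x)\ge0$. Then $F=R+b\phi$ also attains its maximum at $x$.

\smallskip
(a) \emph{The point $x$ is interior.} On $\partial D$ we have $\phi=0$ and $\nabla\phi=(N\phi)N$. Splitting the Laplacian into its normal and tangential parts gives
\[
0=\Delta\phi=\Hess_\phi(N,N)-H_{\partial D}\,N\phi\quad\text{on }\partial D.
\]
Suppose that $x\in\partial D$. At $x$ we then have $N\phi=R>0$, and \eqref{grad} gives $NR=\Hess_\phi(N,N)$. Hence
\[
NF=(H_{\partial D}+b)\,N\phi>0.
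\]
So $F$ increases in the inward direction, which is impossible at a maximum.

\smallskip
(b) \emph{The gradient of $\phi$ vanishes at $x$.} By (a), at $x$ we have $\nabla F=0$ and $\Delta F\le0$, that is, $\nabla R=-b\nabla\phi$ and $\Delta R\le\lambda b\phi$. Since $|\nabla\phi|\le R$, it follows that
\begin{equation}\label{max}
\tfrac12\Delta P_a=|\nabla R|^2+R\,\Delta R\le b^2R^2+\lambda bR\phi.
\end{equation}
Moreover, \eqref{grad} becomes
\[
\nabla_{\nabla\phi}\nabla\phi=-(bR+a\phi)\nabla\phi.
\]
Suppose that $\nabla\phi(x)\ne0$. Then $-(bR+a\phi)$ is an eigenvalue of $\Hess_\phi$ at $x$, so $|\Hess_\phi|^2\ge(bR+a\phi)^2$. As $a>\lambda+K$, inequality \eqref{B} gives
\[
\tfrac12\Delta P_a>(bR+a\phi)^2-a\lambda\phi^2=b^2R^2+2abR\phi+a(a-\lambda)\phi^2.
\]
This contradicts \eqref{max}, because $a>\lambda$ and $\phi(x)\ge0$.

\smallskip
By (b), $R(x)=\sqrt a\,\phi(x)$. Hence, everywhere on $D$,
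\[
|\nabla\phi|\le R+b|\phi|\le F(x)=(\sqrt a+b)\,\phi(x)\le(\sqrt a+b)\|\phi\|_\infty.
\]
Let $a\downarrow\lambda+K$ and $b\downarrow\theta$.
\end{proof}

The proof of Theorem \ref{main} is now complete. The two remarks below are not used in it.

\begin{remark}
For $K=\theta=0$, equality holds in Theorem \ref{upper} for $\phi=\sin(kx_1)$ on the product of $[0,\pi]$ with a flat torus.

The coefficient $1$ of $\theta$ is also the best one that works in all dimensions. To see this, take $D=\{r\le|x|\le1\}\subset\R^d$ with $d\ge3$, so that $K=0$ and $\theta=(d-1)/r$. The first eigenfunction, normalized by $\phi\ge0$ and $\max\phi=1$, is radial and superharmonic. Between the inner sphere and a sphere on which $\phi=1$, it therefore dominates the harmonic function $1-(r/|x|)^{d-2}$. Thus $\|\nabla\phi\|_\infty\ge\frac{d-2}{d-1}\,\theta$, while $\lambda_1$ stays bounded and $\theta\to\infty$ as $r\to0$.
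\end{remark}

\begin{remark}
Both proofs apply to $L=\Delta+\nabla V$ with $V$ smooth, the setting of \cite[Section 2]{ATW}. If $\Ric_D-\Hess_V\ge-K$ with $K\ge0$, then \eqref{B} holds with $L$ in place of $\Delta$. In step (a), $H_{\partial D}$ is replaced by $H_{\partial D}-NV$, so Theorem \ref{upper} holds when $H_{\partial D}-NV\ge-\theta$. Under the curvature-dimension condition
\[
\tfrac12L|\nabla f|^2-\langle\nabla Lf,\nabla f\rangle\ge-K|\nabla f|^2+\tfrac1n(Lf)^2,\quad f\in C^\infty(D),
\]
inequality \eqref{B} holds for $L$ with $\lambda^2\phi^2/n$ in place of $|\Hess_\phi|^2$. Theorem \ref{lower} then holds with $n$ in place of $d$.
\end{remark}

\end{document}
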